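\documentclass{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\sln}{\mathfrak{sl}_N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\tr}{tr}

\title{Khovanov--Rozansky homology of $3$-braid knots in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triply graded HOMFLY-PT homology of a knot is known only for small knots and for special families. We determine it, over $\Q$, for every knot which is the closure of a $3$-braid. The formula involves only the Murasugi normal form and the trace of a $2\times2$ Burau matrix. It can be evaluated in polynomial time, although the homology can have exponential dimension. We also show that for these knots the reduced $\sln$ homology is a regrading of the HOMFLY-PT homology for every $N\geq3$, and we decide which of them are thin.
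\end{abstract}

\section{Introduction}

Khovanov and Rozansky categorified the $\sln$ polynomials \cite{KR1} and the HOMFLY-PT polynomial \cite{KR2}. The resulting homology theories are much harder to compute than Khovanov homology, which is the case $N=2$. Rasmussen determined them for two-bridge knots \cite{Ra1,Ra2}, and Nakagane and Sano computed the HOMFLY-PT homology of the prime knots with at most $11$ crossings \cite{NS}. Recursions are known for torus links \cite{Me,HM} and some related families. On three strands, Li described the Ext groups between Soergel bimodules and computed some examples \cite{Li}.

For the polynomials the situation is much better. Morton and Short compute the HOMFLY-PT polynomial of a closed braid in polynomial time once the number of strands is fixed \cite{MS}; see \cite{SLi} for other quantum invariants. Przytycki and Silvero conjectured the same for Khovanov homology \cite{PS}, and Kelom\"aki and Sch\"utz proved this for three strands \cite{KS}. As far as we know, the corresponding problem for the other theories has remained open.

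\begin{problem}\label{prob}
Determine the HOMFLY-PT homology and the $\sln$ homologies of the knots which are closures of $3$-braids. Can they be computed in polynomial time?
\end{problem}

We solve this problem. All homology groups in this paper are reduced and have rational coefficients.

\begin{theorem}\label{thm:main}
There is an algorithm which takes a $3$-braid word whose closure is a knot, and returns the dimension of the HOMFLY-PT homology of that knot in every tridegree. Its running time is polynomial in the length of the word.
\end{theorem}

The algorithm evaluates the explicit formulas of Theorems \ref{thm:alt} and \ref{thm:twist}. These also give all the $\sln$ homologies not covered by \cite{KS}.

\begin{theorem}\label{thm:sln}
Let $K$ be a knot which is the closure of a $3$-braid, and let $N\geq3$. Rasmussen's spectral sequence from the HOMFLY-PT homology of $K$ to its $\sln$ homology has no non-zero differentials. In particular, the $\sln$ homology of $K$ can be computed in polynomial time.
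\end{theorem}

The plan of the proof is that of Kelom\"aki and Sch\"utz \cite[\S3]{KS}, which builds on \cite{Sch}. The homology can be exponentially large, so an efficient algorithm may not write down a basis. Instead one puts the braid into Murasugi's normal form $\Delta^{2k}w$, splits off a small explicit summand which accounts for the full twists, and recovers the large remainder from the polynomial invariant of the alternating word $w$.

Both halves of this plan need new arguments here. First, alternating knots are not thin in general for HOMFLY-PT homology \cite{Ra2}, so we have to prove that alternating $3$-braids are. Second, in Khovanov homology a cup-cap absorbs the full twist. For Soergel bimodules this fails by an error term, and the summand we split off is no longer a shifted copy of the homology of a torus link. We study the cone of a chain map from the identity to the full twist, which is one of the eigenmaps of Elias and Hogancamp \cite{EH}. Our main technical result, Proposition \ref{prop:cone}, says that in the lowest Hochschild degree the homology of this cone, closed up with any braid that gives a knot, depends only on the writhe of the braid. The answer has the shape suggested by the conjectural relation with the Hilbert scheme of three points \cite{GNR}, which we do not use.

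Call a knot \emph{thin} if its HOMFLY-PT homology lies on a single diagonal, in the sense of Section \ref{sec:prelim}. Write $e(\beta)$ for the writhe of a braid $\beta$.

\begin{corollary}\label{cor:thin}
Let $\beta=\Delta^{2k}w$ be in the normal form of Section \ref{sec:alg}. Its closure is thin if and only if $k=0$, or $k=1$ and $e(\beta)>0$.
\end{corollary}

\textbf{How far does this go?} The formulas are for knots, and we do not treat closures with two or three components. The proof also uses that the Hecke algebra of $S_3$ has only one irreducible representation of dimension greater than one, so it says nothing about four or more strands.

\section{Preliminaries}\label{sec:prelim}

Let $R=\Q[x_1,x_2,x_3]/(x_1+x_2+x_3)$ with $\deg x_i=2$. The shift $q$ raises the internal degree by one and the shift $t$ raises the homological degree by one. Differentials have degree $t$. We put
\[
u=q^2t^{-1},\qquad \mu=u^3t^{-1}=q^6t^{-4}.
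\]
Every bidegree which occurs can be written as $u^it^\delta$. We call $i$ the \emph{$u$-degree} and $\delta$ the \emph{$\delta$-degree}; note that $q^2=ut$ has $\delta$-degree $1$. We identify a bigraded vector space with its Poincar\'e series. Its Euler characteristic is obtained by setting $t=-1$ with $u$ fixed.

\subsection{Soergel bimodules}

We write the tensor product over $R$ as juxtaposition. Up to shift, the indecomposable Soergel bimodules for $S_3$ are
\[
R,\qquad B_i=R\otimes_{R^{s_i}}R\ \ (i=1,2),\qquad B_{12}=B_1B_2,\qquad B_{21}=B_2B_1,\qquad B_{121}=R\otimes_{R^{S_3}}R.
\]
Each is generated by one element of degree $0$, so its endomorphisms of degree $0$ are scalars. For $i\neq j$ we have
\[
B_iB_i\cong B_i\oplus q^2B_i,\qquad B_iB_jB_i\cong B_{121}\oplus q^2B_i,\qquad B_iB_{121}\cong B_{121}B_i\cong B_{121}\oplus q^2B_{121}.
\]
We work in the bounded homotopy category of Soergel bimodules, where $\Hom$ denotes morphisms of degree zero.

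The Rouquier complex $F(\beta)$ of a braid is the product of the complexes $F_i=[B_i\to R]$ for $\sigma_i$ and $F_i^{-1}=[R\to q^{-2}B_i]$ for $\sigma_i^{-1}$, with $R$ in homological degree $0$. There are exact triangles
\begin{equation}\label{eq:tri}
R\to F_i\to t^{-1}B_i,\qquad u^{-1}B_i\to F_i^{-1}\to R,
\end{equation}
and equivalences
\begin{equation}\label{eq:absorb}
F_i^{\pm1}B_i\simeq B_iF_i^{\pm1}\simeq u^{\pm1}B_i,\qquad F(\beta)B_{121}\simeq B_{121}F(\beta)\simeq u^{e(\beta)}B_{121}.
\end{equation}
The full twist $\Delta^2=\sigma_1\sigma_2^2\sigma_1\sigma_2^2=\sigma_2\sigma_1^2\sigma_2\sigma_1^2$ is central, and we write $\FT=F(\Delta^2)$. Conjugation by $\Delta=\sigma_1\sigma_2\sigma_1$ exchanges $\sigma_1$ and $\sigma_2$.

\subsection{HOMFLY-PT homology}

For a bimodule $M$ and $a=0,1,2$ let
\[
\bH^a(M)=q^{4a}\operatorname{Ext}^a_{R\otimes R}(R,M)\cong q^{4a-4}\Tor_{2-a}^{R\otimes R}(R,M).
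\]
For a complex $C$ we apply $\bH^a$ termwise and denote the cohomology of $\bH^a(C)$ by $H^a(C)$. We abbreviate $H^a(F(\beta))$ to $H^a(\beta)$. If the closure of $\beta$ is a knot, then $H(\beta)=\bigoplus_aH^a(\beta)$ is finite-dimensional. It is the reduced HOMFLY-PT homology of the knot, up to an overall shift which depends only on $e(\beta)$ \cite{Kh,Ra2}. The knot is thin if $H(\beta)$ lies in a single $\delta$-degree. We use three known results.

\begin{enumerate}
\item \emph{Markov moves} \cite{Kh}. The groups $H^a(\beta)$ are invariant under conjugation. Moreover
\begin{equation}\label{eq:markov}
H^a(\sigma_1^m\sigma_2)=H^a_{(2)}(\sigma_1^m),\qquad H^a(\sigma_1^m\sigma_2^{-1})=t\,H^{a-1}_{(2)}(\sigma_1^m),
\end{equation}
where $H_{(2)}$ is defined in the same way on two strands, over $\Q[x_1-x_2]$.
\item \emph{Mirror images} \cite{GHMN}. If the closure of $\beta$ is a knot, then
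\begin{equation}\label{eq:mirror}
H^a(\beta^{-1})(u,t)=t^2\,H^{2-a}(\beta)(u^{-1},t^{-1}).
\end{equation}
\item \emph{Serre duality} \cite{GHMN}. For every bounded complex $C$ of Soergel bimodules,
\begin{equation}\label{eq:serre}
H^2(C\,\FT)=u^5t^{-1}H^0(C).
\end{equation}
\end{enumerate}
The shifts in \eqref{eq:mirror} and \eqref{eq:serre} do not depend on $\beta$ or $C$. In our conventions they can be read off from $\beta=\sigma_1\sigma_2$ and $C=B_{121}$.

On two strands, $F_1^m$ with $m\geq0$ is equivalent to a complex with terms $R$ and $u^{j}t^{-1}B_1$ for $0\leq j<m$. Both Hochschild groups of $B_1$ are free of rank one, generated in degree $q^2$, and those of $R$ are generated in degrees $1$ and $q^2$. Hence $H_{(2)}(\sigma_1^m)$ lies in $\delta\geq0$. The differentials of $\bH^0(F_1^m)$, starting from the end $R$, are alternately a non-zero multiple of $x_1-x_2$ and zero. So $H^0_{(2)}(\sigma_1^m)$ lies in even homological degrees.

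Let $p=\sum x_i^2$ and $p_3=\sum x_i^3$. Every Soergel bimodule $M$ is a module over the ring $B_{121}$. Thus $\Tor(R,M)$ is naturally a module over $\Tor(R,B_{121})=R\otimes\Lambda(dp,dp_3)$. Multiplication by $dp$ is a natural map $\iota\colon\bH^a\to\bH^{a-1}$ of degree zero. It is a version of Rasmussen's differential $d_1$. Let $\varepsilon(M)$ be the cokernel of $\iota\colon\bH^1(M)\to\bH^0(M)$.

\begin{lemma}\label{lem:table}
The $R$-modules $\bH^a(M)$ are free, with generators in the following internal degrees.
\[
\begin{array}{c|cccc}
M&R&B_1,\ B_2&B_{12},\ B_{21}&B_{121}\\\hline
a=0&0&2&4&6\\
a=1&2,\ 2&2,\ 4&4,\ 4&4,\ 6\\
a=2&4&4&4&4
\end{array}
\]
The sequence $0\to\bH^2(M)\to\bH^1(M)\to\bH^0(M)\to\varepsilon(M)\to0$ is exact. We have $\varepsilon(R)=\Q$, and $\varepsilon$ vanishes on the other indecomposable bimodules.
\end{lemma}

\begin{proof}
Denote the variables acting on the right by primes. Each indecomposable $M$ is the quotient of $R\otimes R$ by a regular sequence of two elements which vanish on the diagonal. For $R$ these are two linear forms. For $B_1$, $B_{12}$ and $B_{121}$ the first element is $p-p'$, and the second is
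\[
x_3-x_3',\qquad (x_1'-x_1)(x_1'-x_2),\qquad p_3-p_3'
\]
respectively. The cases $B_2$ and $B_{21}$ are symmetric. By the Koszul resolution, $\Tor(R,M)$ is an exterior algebra over $R$ on two generators, which have the degrees of these two elements. This gives the table.

For $M\neq R$ the map $\iota$ is multiplication by the first generator, so it is exact. For $M=R$ it is the Koszul differential of the partial derivatives of $p$. These span the linear forms, so we get a resolution of $\Q$.
\end{proof}

Let $\bH^0_+$ be the kernel of $\bH^0\to\varepsilon$, and let $H^0_+(C)$ be the cohomology of $\bH^0_+(C)$. Lemma \ref{lem:table} gives two natural long exact sequences
\begin{gather}
\cdots\to H^0_+(C)\to H^0(C)\xrightarrow{\ \lambda\ }H(\varepsilon C)\to\cdots,\label{eq:les1}\\
\cdots\to H^2(C)\to H^1(C)\to H^0_+(C)\xrightarrow{\ \partial\ }H^2(C)\to\cdots,\label{eq:les2}
\end{gather}
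where $\partial$ has degree $t$. A Rouquier complex contains exactly one copy of $R$, so $\varepsilon F(\beta)=\Q$ in bidegree $1$. Writing $\lambda_\beta$ and $\partial_\beta$ for the maps belonging to $F(\beta)$, we obtain:
\begin{equation}\label{eq:middle}
\text{if }\partial_\beta=0,\text{ then}\quad H^1(\beta)=H^0(\beta)+H^2(\beta)+\begin{cases}-1&\text{if }\lambda_\beta\neq0,\\ t&\text{if }\lambda_\beta=0.\end{cases}
\end{equation}

We will also need to compare a complex of free modules with its space of generators.

\begin{lemma}\label{lem:koszul}
Let $M$ be a bounded complex of finitely generated graded free $R$-modules whose cohomology $H$ is non-zero and finite-dimensional. Let $h$ be the cohomology of $M\otimes_R\Q$. Then $H$ and $h$ have the same smallest $\delta$-degree and the same largest $\delta$-degree, and $h$ is non-zero in at least two $u$-degrees.
\end{lemma}

\begin{proof}
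The Koszul resolution of $\Q$ gives a spectral sequence from $H\otimes(\Lambda^0\oplus\Lambda^1\oplus\Lambda^2)$ to $h$, where $\Lambda^i$ has bidegree $u^i$. Its differentials have degree $t$ and lower the exterior degree. So $x\otimes\Lambda^0$ survives if $x\in H$ has the smallest $\delta$-degree or the smallest $u$-degree. Likewise $x\otimes\Lambda^2$ survives if $x$ has the largest $\delta$-degree or the largest $u$-degree. Both claims follow.
\end{proof}

\section{HOMFLY-PT homology of 3-braid knots in polynomial time}\label{sec:alg}

Call a word in the letters $\sigma_1,\sigma_2^{-1}$ \emph{alternating} if it contains both of them. Call $(\sigma_1\sigma_2)^{-1}$ and $(\sigma_1\sigma_2)^{-2}$ \emph{exceptional}. By Murasugi's classification \cite[Prop.~2.1]{Mu}, a $3$-braid whose closure is a knot is conjugate to $\Delta^{2k}w$ with $k\in\mathbb Z$ and $w$ alternating or exceptional. The inverse of an alternating word is conjugate to an alternating word. So after inverting the braid if necessary, we may assume that
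\[
\beta=\Delta^{2k}w,\qquad\text{with $w$ alternating and $k\geq0$, or $w$ exceptional and $k\geq1$.}
\]
This is our \emph{normal form}. Since the closure is a knot, $e(\beta)$ is even.

The Euler characteristic is given by the Burau representation
\[
\rho(\sigma_1)=\begin{pmatrix}u&1\\0&1\end{pmatrix},\qquad\rho(\sigma_2)=\begin{pmatrix}1&0\\-u&u\end{pmatrix},\qquad\rho(\Delta^2)=-u^3I.
\]

\begin{lemma}\label{lem:euler}
The Euler characteristic of $H^0(\beta)$ is
\[
g(\beta)=\frac{u^{e(\beta)+3}-1-u(u-1)\tr\rho(\beta)}{(u^2-1)(u^3+1)}.
\]
In particular $g(\Delta^2\beta)+u^3g(\beta)=(u^{e(\beta)+6}-1)/(u^2-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:tri} we have $[F_i]+u[F_i^{-1}]=1+u$ in the Grothendieck group. So the Euler characteristic is a trace on the Hecke algebra with eigenvalues $1$ and $u$. The function $g$ is a combination of the three characters $1$, $u^{e}$ and $\tr\rho$ of this algebra, so it is a trace too. A trace is determined by its values on $1$, $\sigma_1$ and $\sigma_1\sigma_2$. For both traces these are $(1+u)^{-2}$, $(1+u)^{-1}$ and $1$. The last formula follows from $\rho(\Delta^2)=-u^3I$.
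\end{proof}

\begin{theorem}\label{thm:alt}
Let $w$ be an alternating word whose closure is a knot. Then $H(w)$ lies in $\delta$-degree $1$, and
\[
H^0(w)=-t\,g(w),\qquad H^2(w)=t\,u^5g(\Delta^{-2}w),\qquad H^1(w)=H^0(w)+H^2(w)+t.
\]
\end{theorem}

To describe the effect of the full twists, define for $m\in\mathbb Z$
\[
L(m)=\begin{cases}1+u^2+\dots+u^{2m-2}&m>0,\\0&m=0,\\t\,(u^{-2}+u^{-4}+\dots+u^{2m})&m<0.\end{cases}
\]
In all cases $L(m)$ has Euler characteristic $(u^{2m}-1)/(u^2-1)$.

\begin{theorem}\label{thm:twist}
Let $\beta=\Delta^{2k}w$ be in normal form with $k\geq1$. Put
\[
G_0=-t\,g(w),\qquad G_j=L\big(\tfrac12e(w)+3j\big)+u^3t^{-1}G_{j-1}\quad(j\geq1).
\]
Then
\[
H^0(\beta)=G_k,\qquad H^2(\beta)=u^5t^{-1}G_{k-1},\qquad H^1(\beta)=H^0(\beta)+H^2(\beta)+\begin{cases}-1&\text{if }e(\beta)>0,\\t&\text{if }e(\beta)\leq0.\end{cases}
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:proofs}. Here are two examples. The knot $10_{139}$ is the closure of $\Delta^4\sigma_1\sigma_2^{-3}$, and
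\[
G_0=tu^{-2},\qquad G_1=1+u+u^2,\qquad G_2=1+u^2+u^4+u^6+u^8+t^{-1}(u^3+u^4+u^5).
\]
So its homology has dimension $8+10+3=21$. The knot $10_{125}$ is, up to mirror image, the closure of $\Delta^2\sigma_1\sigma_2^{-7}$, which has writhe $0$. Here
\[
H^0=u^{-3}+u^{-1}+u,\qquad H^1=u^{-3}+2u^{-1}+2u+u^3+t,\qquad H^2=u^{-1}+u+u^3,
\]
with a single generator off the main diagonal; compare \cite{Le}.

\begin{algorithm}[ht]
\caption{HOMFLY-PT homology of a $3$-braid knot}\label{alg}
\textbf{Input} A word in $\sigma_1^{\pm1},\sigma_2^{\pm1}$ whose closure is a knot.\\
\textbf{Output} The Poincar\'e polynomials $H^0,H^1,H^2$.
\begin{algorithmic}[1]
\State Find the normal form $\Delta^{2k}w$, and record whether the braid was inverted.
\State Compute $\tr\rho(w)$, and from it $g(w)$ and $g(\Delta^{-2}w)$.
\State Apply Theorem \ref{thm:alt} if $k=0$, and Theorem \ref{thm:twist} if $k\geq1$.
\State If the braid was inverted, apply \eqref{eq:mirror}.
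\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We run Algorithm \ref{alg} on a word of length $n$. By \cite[\S3]{KS}, Murasugi's normal form can be found in linear time, and both $k$ and the length of $w$ are $O(n)$. The entries of $\rho(w)$ are Laurent polynomials with $O(n)$ terms and coefficients of $O(n)$ bits, and the same holds for all partial products. We obtain $g(w)$ and $g(\Delta^{-2}w)$ by dividing by a fixed polynomial. The recursion for $G_k$ has $O(n)$ steps, each of which adds $O(n)$ monomials. Hence every step takes polynomial time.
\end{proof}

The total dimension is at least the determinant of the knot, which grows exponentially for the knots among the closures of $(\sigma_1\sigma_2^{-1})^n$. So, as observed in \cite{KS} for Khovanov homology, no algorithm which lists a basis can run in polynomial time.

\begin{proof}[Proof of Corollary \ref{cor:thin}]
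For $k=0$ use Theorem \ref{thm:alt}. If $k=1$ and $e(\beta)>0$, every term in Theorem \ref{thm:twist} has $\delta=0$. If $k\geq2$ and $e(\beta)>6$, then $G_k$ has terms with $\delta=0$ and with $\delta=-1$.

In the remaining cases $e(w)\leq-6$, so $w$ is alternating. At $u=1$ we have $\tr\rho(w)\geq3$ and $g(w)=(e(w)+3-\tr\rho(w))/4\neq0$. So $G_k$ has a term with $\delta=1-k$. If $e(\beta)\leq0$, then $H^1(\beta)$ has a term with $\delta=1$. If $e(\beta)>0$, then $k\geq2$ and $G_k$ has a term with $\delta=0$. In either case the knot is not thin.
\end{proof}

\section{Proofs of Theorems \ref{thm:alt} and \ref{thm:twist}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:alt}}

Write $C\geq d$ if all groups $H^a(C)$ vanish in $\delta$-degrees below $d$. If this holds for the outer terms of an exact triangle, it holds for the middle term. By Lemma \ref{lem:table} we have $B_2\geq1$, $B_{21}\geq2$ and $B_{121}\geq2$.

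\begin{lemma}\label{lem:webs}
For every word $v$ in $\sigma_1,\sigma_2^{-1}$ we have $B_2F(v)\geq1$ and $B_{21}F(v)\geq2$.
\end{lemma}

\begin{proof}
We prove both statements by induction on the length of $v$. The empty word was just dealt with. Let $v'$ be $v$ without its first letter.

Suppose that the first letter is $\sigma_1$. Then $B_{21}F(v)\simeq uB_{21}F(v')\geq2$ by \eqref{eq:absorb}. By \eqref{eq:tri}, $B_2F(v)$ is an extension of $B_2F(v')$ and $t^{-1}B_{21}F(v')$, and both are $\geq1$.

Suppose that the first letter is $\sigma_2^{-1}$. Then $B_2F(v)\simeq u^{-1}B_2F(v')\geq1$. The complex $B_{21}F(v)$ is an extension of $B_{21}F(v')\geq2$ and
\[
u^{-1}B_2B_1B_2F(v')\simeq u^{e(v')-1}B_{121}\oplus t\,B_2F(v')\geq2.\qedhere
\]
\end{proof}

We claim that $F(w)\geq1$ for every word $w$ in $\sigma_1,\sigma_2^{-1}$ which contains $\sigma_2^{-1}$. If this letter occurs once, then $w$ is conjugate to $\sigma_1^m\sigma_2^{-1}$ with $m\geq0$, and the claim follows from \eqref{eq:markov}. Otherwise $w$ is conjugate to $\sigma_2^{-1}v$, where $v$ still contains $\sigma_2^{-1}$. The complex $F_2^{-1}F(v)$ is an extension of $F(v)$ and $u^{-1}B_2F(v)$, so the claim follows from induction and Lemma \ref{lem:webs}.

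Now let $w$ be alternating, with closure a knot. The claim applies to $w$ and to a conjugate of $w^{-1}$. By \eqref{eq:mirror}, $H(w)$ therefore lies in $\delta=1$, and it is determined by its Euler characteristic. Lemma \ref{lem:euler} and \eqref{eq:serre} give the formulas for $H^0$ and $H^2$. Since $H^0(w)$ vanishes in bidegree $1$, we have $\lambda_w=0$, so $H^0_+(w)=H^0(w)+t$ lies in $\delta=1$. Then $\partial_w=0$ for degree reasons, and \eqref{eq:middle} gives $H^1$. \qed

\subsection{A cone on the full twist}

We first determine how far $B_i$ is from absorbing the full twist.

\begin{lemma}\label{lem:FTB}
For $i=1,2$ there is an equivalence
\[
\FT\,B_i\simeq\big[\,q^8B_{121}\to q^6B_{121}\to q^6B_i\,\big],
\]
with the terms in homological degrees $-6,-5,-4$. The space $\Hom(\mu B_i,\FT\,B_i)$ is one-dimensional, spanned by the inclusion $j_i$ of the last term.
\end{lemma}

\begin{proof}
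By symmetry we may take $i=1$. The differential of each $F_l$ is onto, and all terms are free on both sides. So $F_1F_2B_1$ has cohomology only in its lowest degree $-2$. Cancelling its last term $B_1$ by Gaussian elimination leaves a surjection
\[
B_{121}\oplus q^2B_1\to q^2B_1\oplus B_{21}.
\]
The component $B_{121}\to q^2B_1$ vanishes, as $B_{121}$ is generated in degree $0$. So the component $q^2B_1\to q^2B_1$ is a non-zero scalar and can be cancelled. Thus $F_1F_2B_1\simeq[B_{121}\to B_{21}]$, a surjection in degrees $-2,-1$. In the same way $F_2F_1B_2\simeq[B_{121}\to B_{12}]$.

Multiplying the latter by $B_1$ shows that $F_2F_1B_{21}$ is equivalent to a surjection
\[
B_{121}\oplus q^2B_{121}\to B_{121}\oplus q^2B_1.
\]
Looking at internal degree $0$, we see that $B_{121}\to B_{121}$ is an isomorphism. Hence $F_2F_1B_{21}\simeq[q^2B_{121}\to q^2B_1]$, in degrees $-2,-1$. Finally, by \eqref{eq:absorb},
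\[
\FT\,B_1\simeq u^2F_2F_1\,F_1F_2B_1\simeq u^2F_2F_1\,[B_{121}\to B_{21}]
\]
is an extension of $u^4t^{-2}B_{121}$ and $u^2t^{-1}F_2F_1B_{21}$. This gives the three stated terms.

A chain map from $\mu B_1$ to this complex is a multiple of $j_1$. A null-homotopy of $j_1$ would make $B_1$ a direct summand of $B_{121}$, which it is not.
\end{proof}

The next lemma is a special case of the results of \cite{EH}. We include a short proof.

\begin{lemma}\label{lem:alpha}
There is a morphism $\alpha\colon\mu R\to\FT$ such that $\alpha\otimes B_1\neq0$ and $\alpha\otimes B_2\neq0$.
\end{lemma}

\begin{proof}
A vector space is not the union of two proper subspaces. So by symmetry it is enough to find $\alpha$ with $\alpha\otimes B_2\neq0$. Let $\eta\colon R\to q^{-2}B_2$ be the differential of $F_2^{-1}$. It gives an exact sequence
\[
H^0(\FT)\to H^0(q^{-2}\FT\,B_2)\to H^0(\Delta^2\sigma_2^{-1}),
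\]
in which the second map has degree $t$. By Lemmas \ref{lem:table} and \ref{lem:FTB}, the middle group is the cohomology of a complex $[q^{12}R\to q^{10}R\to q^6R]$ in degrees $-6,-5,-4$. The generator of the last term is a non-zero class $z$ of bidegree $\mu$, and its image in the third group has homological degree $-3$.

The braid $\Delta^2\sigma_2^{-1}=\sigma_1^2\sigma_2\sigma_1^2$ is conjugate to $\sigma_1^4\sigma_2$. By \eqref{eq:markov} the third group therefore lies in even homological degrees. So $z$ is the image of a class in $H^0(\FT)$, that is, of a morphism $\alpha\colon\mu R\to\FT$. Since $z=(\FT\otimes\eta)\circ\alpha=(\alpha\otimes B_2)\circ\eta$, we have $\alpha\otimes B_2\neq0$.
\end{proof}

Fix such an $\alpha$ and let $P=\Cone(\alpha)$. For every braid $\beta$ we get an exact triangle
\begin{equation}\label{eq:P}
\mu F(\beta)\xrightarrow{\ \alpha\ }F(\Delta^2\beta)\to PF(\beta).
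\end{equation}
The map $\varepsilon(\alpha)$ vanishes for degree reasons. So $\varepsilon(PF(\beta))$ has cohomology $1+\mu t^{-1}$, and the summand $1$ is the image of $\varepsilon F(\Delta^2\beta)$.

\begin{lemma}\label{lem:PB}
For all braids $\beta_1,\beta_2$ and $i=1,2$,
\[
PF(\beta_1)B_iF(\beta_2)\simeq u^{e(\beta_1\beta_2)}\big[\,q^8B_{121}\to q^6B_{121}\,\big]
\]
for some differential, where the two terms in the bracket have homological degrees $-6$ and $-5$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ consist of the complexes which are equivalent to one whose terms are sums of shifts of $B_{121}$. It is a two-sided ideal, closed under cones. By the uniqueness of minimal complexes, it is closed under direct summands and does not contain $B_i$.

By Lemmas \ref{lem:FTB} and \ref{lem:alpha} we have $PB_l\simeq\Cone(j_l)\simeq[q^8B_{121}\to q^6B_{121}]\in\mathcal I$ for $l=1,2$. Every indecomposable $M\neq R$ is a summand of a product starting with $B_1$ or $B_2$, so $PM\in\mathcal I$. Put $C=F(\beta_1)B_i$. No term of $C$ has a shift of $R$ as a summand, hence $PC\in\mathcal I$. On the other hand $C\notin\mathcal I$, because $F(\beta_1)$ is invertible. It follows that $\alpha\otimes C\neq0$, since otherwise a shift of $C$ would be a summand of $PC$.

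As $F(\beta_1)$ is invertible and commutes with $\FT$, we have
\[
\Hom(\mu C,\FT\,C)\cong\Hom(\mu B_i,\FT\,B_i)=\Q\,j_i.
\]
So $\alpha\otimes C$ corresponds to a non-zero multiple of $F(\beta_1)\otimes j_i$, and $PC\simeq F(\beta_1)\Cone(j_i)$. Now apply \eqref{eq:absorb} on both sides.
\end{proof}

Define the \emph{height} of a braid word $v$ to be $e(v)+6$. Suppose that $v''$ is obtained from $v'$ by inserting one letter at an arbitrary position, and that their heights are $r$ and $r+1$ in some order. By \eqref{eq:tri} there is a morphism between $PF(v')$ and $PF(v'')$, in one direction or the other, which becomes an isomorphism under $\varepsilon$. Let $Y$ be the third term of the triangle \eqref{eq:tri}, so that $PF(v'')$ is an extension of $PF(v')$ and $Y$. By Lemmas \ref{lem:table} and \ref{lem:PB}, $\bH^0(Y)$ is equivalent to a complex of free $R$-modules with two generators, in bidegrees
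\begin{equation}\label{eq:step}
\begin{cases}u^r\text{ and }u^{r+1}&\text{if the letter is positive},\\ tu^r\text{ and }tu^{r+1}&\text{if the letter is negative}.\end{cases}
\end{equation}
The letters of a word can be inserted in any order. Comparing two orders gives the main step of the proof.

\begin{proposition}\label{prop:cone}
If the closure of $\beta$ is a knot, then $H^0(PF(\beta))=L(\tfrac12e(\beta)+3)$.
\end{proposition}

\begin{proof}
For any braid $\gamma$ let $h(\gamma)$ be the cohomology of $\bH^0(PF(\gamma))\otimes_R\Q$. Consider
\[
\gamma_0=\Delta^{-2}\sigma_1\sigma_2^{-1}=\sigma_2^{-2}\sigma_1^{-1}\sigma_2^{-3},
\]
which has height $0$. It is conjugate to $\sigma_1^{-5}\sigma_2^{-1}$, and $\Delta^2\gamma_0=\sigma_1\sigma_2^{-1}$. By \eqref{eq:markov}, $H^0$ vanishes for both of these braids. By \eqref{eq:P} the bounded complex of free modules $\bH^0(PF(\gamma_0))$ is acyclic, so $h(\gamma_0)=0$.

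Write $\beta=\gamma_0v$, where the word $v$ has $n_+$ positive and $n_-$ negative letters. The height of $\beta$ is $d=n_+-n_-$. We build $v$ from the empty word, one letter at a time. By \eqref{eq:step}, $h(\beta)$ lies in $\delta\in\{0,1\}$, and each order of insertion bounds its $u$-degrees.
\begin{itemize}
\item Insert the positive letters first. The height rises from $0$ to $n_+$ and then falls to $d$. So the part with $\delta=0$ has $u$-degree at least $0$, and the part with $\delta=1$ has $u$-degree at least $d$.
\item Insert the negative letters first. The height falls from $0$ to $-n_-$ and then rises to $d$. So the part with $\delta=1$ has $u$-degree at most $0$, and the part with $\delta=0$ has $u$-degree at most $d$.
\end{itemize}
Thus $h(\beta)$ lies in $\delta=0$ if $d>0$, in $\delta=1$ if $d<0$, and in $u$-degree $0$ if $d=0$.

The closures of $\beta$ and $\Delta^2\beta$ are knots, so $H^0(PF(\beta))$ is finite-dimensional. By Lemma \ref{lem:koszul} it lies in $\delta=0$ if $d>0$, lies in $\delta=1$ if $d<0$, and vanishes if $d=0$. It is therefore determined by its Euler characteristic. By \eqref{eq:P} and Lemma \ref{lem:euler} this is $(u^d-1)/(u^2-1)$. Hence $H^0(PF(\beta))=L(d/2)$.
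\end{proof}

\subsection{Proof of Theorem \ref{thm:twist}}

Put $\beta_j=\Delta^{2j}w$.

\textbf{The outer degrees.} We have $H^0(\beta_0)=G_0$, and this group lies in $\delta=1$. For alternating $w$ this is Theorem \ref{thm:alt}. The exceptional words are conjugate to $\sigma_1^{-1}\sigma_2^{-1}$ and $\sigma_1^{-3}\sigma_2^{-1}$, so for them both sides vanish by \eqref{eq:markov}.

Assume that $H^0(\beta_{j-1})=G_{j-1}$ and that it lies in $\delta\leq1$. In the long exact sequence of \eqref{eq:P}, the connecting map has degree $t$. It goes from $H^0(PF(\beta_{j-1}))$, which lies in $\delta\geq0$ by Proposition \ref{prop:cone}, to $\mu G_{j-1}$, which lies in $\delta\leq0$. So it vanishes, and we get a short exact sequence
\begin{equation}\label{eq:ses}
0\to\mu H^0(\beta_{j-1})\xrightarrow{\ \alpha\ }H^0(\beta_j)\to H^0(PF(\beta_{j-1}))\to0,
\end{equation}
whose last term is $L(\tfrac12e(\beta_j))$. Hence $H^0(\beta_j)=G_j$, and this again lies in $\delta\leq1$. Note that it lies in $\delta\leq0$ if $e(\beta_j)>0$. The formula for $H^2$ follows from \eqref{eq:serre}.

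By \eqref{eq:middle}, the formula for $H^1$ follows from the next two claims.

\textbf{Claim 1.} \emph{For $j\geq1$, we have $\lambda_{\beta_j}\neq0$ if and only if $e(\beta_j)>0$.}

For a word $v$ let $\lambda'_v\colon H^0(PF(v))\to\Q$ be the part of $\lambda$ in bidegree $1$. By naturality, $\lambda_{\beta_j}$ is the surjection of \eqref{eq:ses} followed by $\lambda'_{\beta_{j-1}}$. If $e(\beta_j)\leq0$, then $L(\tfrac12e(\beta_j))$ vanishes in bidegree $1$, so $\lambda_{\beta_j}=0$.

Let $e(\beta_j)>0$, which means that $\beta_{j-1}$ has positive height. For the empty word $\lambda'$ is non-zero, as it is non-zero on the composite $R\to\FT\to P$, where the first map is the inclusion of the last term. Build $\beta_{j-1}$ from the empty word, which has height $6$, by inserting the positive letters first. All heights on the way are positive. By \eqref{eq:step}, every step induces an isomorphism on $H^0$ in $u$-degree $0$, and this isomorphism is compatible with $\lambda'$. So $\lambda'_{\beta_{j-1}}\neq0$.

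\textbf{Claim 2.} \emph{For $j\geq1$, we have $\partial_{\beta_j}=0$.}

We use induction on $j$. The target $H^2(\beta_j)=u^5t^{-1}G_{j-1}$ lies in $\delta\leq0$, so $\partial$ vanishes on classes with $\delta\geq0$. Let $x\in H^0_+(\beta_j)$ be homogeneous with $\delta(x)\leq-1$. In these degrees $H^0_+(\beta_j)\to H^0(\beta_j)$ is an isomorphism by \eqref{eq:les1}. By \eqref{eq:ses} we can write $x=\alpha(y)$ with $y\in H^0(\beta_{j-1})$ and $\delta(y)=\delta(x)+1\leq0$. If $j=1$, then $y=0$ because $G_0$ lies in $\delta=1$.

Let $j\geq2$. If $\lambda(y)=0$, then $y$ lifts to $\tilde y\in H^0_+(\beta_{j-1})$, and $x=\alpha(\tilde y)$. By naturality and induction, $\partial x=\alpha(\partial\tilde y)=0$. If $\lambda(y)\neq0$, then $\delta(y)=0$, so $\partial x$ has $\delta$-degree $0$. But in this case $e(\beta_{j-1})>0$ by Claim 1. Then $G_{j-1}$ lies in $\delta\leq0$ and $H^2(\beta_j)$ lies in $\delta\leq-1$. So again $\partial x=0$. \qed

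\section{Collapse of the spectral sequences for $N\geq3$}

Rasmussen's spectral sequence \cite{Ra2} starts at $H(\beta)$ and converges to the reduced $\sln$ homology of the closure. It is the spectral sequence of the double complex obtained from $\bigoplus_a\bH^a(F(\beta))$ by adding a second differential. This differential is a natural transformation $\bH^a\to\bH^{a-1}$ of degree $q^{2N-2}$ on Soergel bimodules, induced by the potential $x^{N+1}$; see also \cite{Ca,We}. We need two consequences. Every morphism of complexes of Soergel bimodules induces a morphism of spectral sequences. The $r$th differential $d_r$, for $r\geq1$, has bidegree
\[
q^{r(2N-2)}t^{1-r}=u^{r(N-1)}t^{r(N-2)+1}.
\]
For $N\geq3$ it thus raises both the $u$-degree and the $\delta$-degree by at least $2$.

\begin{proof}[Proof of Theorem \ref{thm:sln}]
The spectral sequence collapses exactly when the two homologies have the same dimension, and neither dimension changes under mirroring. So we may assume that $\beta=\Delta^{2k}w$ is in normal form. If $k\leq1$, then $H(\beta)$ lies in $\delta\in\{0,1\}$ by Theorems \ref{thm:alt} and \ref{thm:twist}, and all $d_r$ vanish.

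Let $k\geq2$. Put $\beta'=\Delta^{-2}\beta$, $m=\frac12e(\beta')$ and $C=PF(\beta')$, and assume that the theorem holds for $\beta'$. By Proposition \ref{prop:cone} and \eqref{eq:serre},
\[
H^0(C)=L(m+3),\qquad H^2(C)=u^5t^{-1}L(m).
\]
Since $\varepsilon C$ has cohomology $1+\mu t^{-1}$, the sequences \eqref{eq:les1} and \eqref{eq:les2} give the coefficientwise bound
\[
H^1(C)\leq H^0(C)+H^2(C)+t+u^3t^{-1}.
\]
Hence $H(C)$ lies in $\delta\geq-1$, and its part with $\delta=-1$ has positive $u$-degree. On the other hand, Theorem \ref{thm:twist} shows that $H(\beta)$ lies in $\delta\leq1$, and that its part with $\delta=1$ has $u$-degree at most $0$.

Suppose that $d_1,\dots,d_{r-1}$ vanish for $\beta$, and let $x\in H(\beta)$ be homogeneous. If $H(C)$ is non-zero in the bidegree of $x$, the previous paragraph shows that $H(\beta)$ is zero in the bidegree of $d_rx$. Otherwise $x=\alpha(y)$ for some $y\in H(\beta')$ by \eqref{eq:P}, and $d_rx=\alpha(d_ry)=0$. So all differentials vanish.

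The $\sln$ homology is therefore obtained from the output of Algorithm \ref{alg} by the linear change of gradings in \cite{Ra2}, which takes polynomial time.
\end{proof}

\section{Open questions}

Lemmas \ref{lem:webs} and \ref{lem:PB} hold for all $3$-braids. We used that the closure is a knot in order to have finite-dimensional homology. For a link, $H(\beta)$ is a module over a polynomial ring, and its structure is not determined by the Euler characteristic.

\begin{question}
What is the module $H(\beta)$ when the closure of the $3$-braid $\beta$ has two or three components?
\end{question}

Theorem \ref{thm:sln} fails for $N=2$, for instance for the torus knot $T(3,4)$. It is natural to ask whether the threshold is always the number of strands.

\begin{question}
Let $K$ be a knot which is the closure of an $n$-braid, and let $N\geq n$. Is the reduced $\sln$ homology of $K$ a regrading of its HOMFLY-PT homology?
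\end{question}

\begin{thebibliography}{GHMN}

\bibitem[Ca]{Ca} S.~Cautis, \emph{Remarks on coloured triply graded link invariants}, Algebr. Geom. Topol. 17 (2017).

\bibitem[EH]{EH} B.~Elias and M.~Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem[GHMN]{GHMN} E.~Gorsky, M.~Hogancamp, A.~Mellit and K.~Nakagane, \emph{Serre duality for Khovanov--Rozansky homology}, Selecta Math. 25 (2019).

\bibitem[GNR]{GNR} E.~Gorsky, A.~Negu\c{t} and J.~Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov--Rozansky homology}, Adv. Math. 378 (2021).

\bibitem[HM]{HM} M.~Hogancamp and A.~Mellit, \emph{Torus link homology}, arXiv:1909.00418.

\bibitem[KS]{KS} T.~Kelom\"aki and D.~Sch\"utz, \emph{On computational complexity of Khovanov homology}, arXiv:2601.02119.

\bibitem[Kh]{Kh} M.~Khovanov, \emph{Triply-graded link homology and Hochschild homology of Soergel bimodules}, Internat. J. Math. 18 (2007).

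\bibitem[KR1]{KR1} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. 199 (2008).

\bibitem[KR2]{KR2} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. 12 (2008).

\bibitem[Le]{Le} L.~Lewark, \emph{Rasmussen's spectral sequences and the $\sln$-concordance invariants}, Adv. Math. 260 (2014).

\bibitem[CLi]{Li} C.~Li, \emph{The two-color Ext Soergel calculus}, preprint (2022).

\bibitem[SLi]{SLi} S.~Y.~Li, \emph{Fixed-parameter tractable computation of Reshetikhin--Turaev knot polynomials via tensor networks}, arXiv:2606.29662.

\bibitem[Me]{Me} A.~Mellit, \emph{Homology of torus knots}, Geom. Topol. 26 (2022).

\bibitem[MS]{MS} H.~R.~Morton and H.~B.~Short, \emph{Calculating the $2$-variable polynomial for knots presented as closed braids}, J. Algorithms 11 (1990).

\bibitem[Mu]{Mu} K.~Murasugi, \emph{On closed $3$-braids}, Mem. Amer. Math. Soc. 151 (1974).

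\bibitem[NS]{NS} K.~Nakagane and T.~Sano, \emph{Computations of HOMFLY homology}, arXiv:2111.00388.

\bibitem[PS]{PS} J.~H.~Przytycki and M.~Silvero, \emph{Khovanov homology, wedges of spheres and complexity}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 118 (2024).

\bibitem[Ra1]{Ra1} J.~Rasmussen, \emph{Khovanov--Rozansky homology of two-bridge knots and links}, Duke Math. J. 136 (2007).

\bibitem[Ra2]{Ra2} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015).

\bibitem[Sch]{Sch} D.~Sch\"utz, \emph{On the Khovanov homology of $3$-braids}, preprint (2025).

\bibitem[We]{We} P.~Wedrich, \emph{Exponential growth of colored HOMFLY-PT homology}, Adv. Math. 353 (2019).

\end{thebibliography}

\end{document}
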